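\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hm}{\widehat{\mu}}

\begin{document}

\title{Ferromagnetic thin multi-structures:\\ a short proof by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two theorems of Gaudiello and Hadiji on the limit of the $3D$ micromagnetic energy in a nano-wire joined to a thin film and in two joined nano-wires. The stray field is linear in the magnetization. We therefore compute it for each thin part separately, by dominated convergence in Fourier variables, and observe that the fields of the two parts are asymptotically orthogonal. An explicit averaging argument shows that joining the wire to the film costs no energy. One expansion of the exchange energy then gives both the limit problem and the strong convergence of minimizers.

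\medskip
\noindent AMS subject classifications: 78A25, 49S05, 49J45
\end{abstract}

\section{Introduction}

This paper concerns the micromagnetic energy (see W. F. Brown \cite{Br}) of two thin multi-structures: a nano-wire joined to a thin film, and a pair of joined nano-wires. Their limit energies were found by A. Gaudiello and R. Hadiji \cite[Theorems 3.1 and 4.1]{GH}. Our purpose is to prove these two theorems, with all their conclusions, in a simpler way.

\smallskip
We write $x=(x_1,x_2,x_3)=(x',x_3)$. The Jacobian matrix $Dv$ has columns $D_{x_i}v$, and $\chi_S$ is the characteristic function of $S$. The norm of $L^2$ on the whole space is denoted by $\|\cdot\|$. A function given on a subset is extended by zero, but its derivatives are always taken before the extension.

\smallskip
Fix a sequence $\{h_n\}\subset\,]0,1[$ tending to zero and a bounded connected open set $\Theta\subset\R^2$ with Lipschitz boundary. The body $\Omega_n$ is the interior of
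$$\big(h_n\Theta\times[0,1[\big)\cup\big(\Theta\times]-h_n^2,0[\big)$$
in the case wire - thin film, and it is
$$\big(]-h_n,0[^2\times[0,1[\big)\cup\big(]-h_n,1[\times]-h_n,0[^2\big)$$
in the case wire - wire. The problem is
\begin{equation}\label{Jn}
J_n=\min_{M\in H^1(\Omega_n,S^2)}\int_{\Omega_n}\Big(\lambda|DM|^2+\varphi(M)+\frac12DU_M\cdot M-2F_n\cdot M\Big)dx,
\end{equation}
where $\lambda>0$, $\varphi:S^2\to[0,+\infty[$ is continuous, $F_n\in L^2(\Omega_n,\R^3)$, and $U_M$ is the solution of $\operatorname{div}(-DU_M+M)=0$ in $\R^3$ with $DU_M\in L^2$. The four terms are the exchange, anisotropy, magnetostatic and Zeeman energies of the magnetization $M$. The minimum is attained, by the direct method.

\smallskip
Assume that the rescaled applied fields converge weakly, and let $F^a$, $F^b$ be the cross-sectional means of their limits. In the case wire - thin film, the result is (see Theorem \ref{T1})
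\begin{align*}
\lim_n\frac{J_n}{h_n^2}={}&\min_{\mu\in H^1(]0,1[,S^2)}\int_0^1\Big(|\Theta|\big(\lambda|\mu'|^2+\varphi(\mu)-2F^a\cdot\mu\big)+\frac12Q_\Theta(\mu_1,\mu_2)\Big)dx_3\\
&+\min_{\mu\in H^1(\Theta,S^2)}\int_\Theta\Big(\lambda|D\mu|^2+\varphi(\mu)-2F^b\cdot\mu+\frac12\mu_3^2\Big)dx',
\end{align*}
where $Q_\Theta$ is the quadratic form defined in (\ref{Q}). In the case wire - wire, the limit is the minimum of the sum of two such wire energies over the pairs with $\mu^a(0)=\mu^b(0)$ (see Theorem \ref{T2}). Both theorems also describe the limits of the minimizers and of their stray fields.

\smallskip
The proof in \cite{GH} rescales the equation for $U_M$ differently in different regions of space, which leads to a transmission problem. Weak limits of its solutions are identified slice by slice, by means of a Poincar\'e lemma and a density result in a Beppo Levi space. Two wires require a second transmission problem. One step of this analysis is taken from \cite{GH3}, while the recovery sequence for the wire on the film and a density theorem for it are taken from \cite{GH1}.

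We use none of these steps. We split the magnetization, and not the space, so that no transmission problem arises. Section \ref{prel} contains three elementary lemmas. The first computes the field of one thin part, the second shows that the two parts do not interact in the limit, and the third makes an $S^2$-valued map constant near a point of the plane. With them, the competitors in the upper bound can be chosen independent of $n$. Section \ref{wf} treats the case wire - thin film. Section \ref{ww} treats the case wire - wire by the same argument. Only textbook facts on Sobolev spaces and on the Fourier transform are assumed.

\smallskip
The limit of a single film is due to G. Gioia and R. D. James \cite{GJ}. For a single wire, see D. Sanchez \cite{Sa} and V. V. Slastikov and C. Sonnenberg \cite{SS}. The Fourier representation of the stray field is classical. Passing to the limit in the rescaled symbol by dominated convergence, as in Lemma \ref{one}, is an idea of C. Kreisbeck and F. Rindler \cite{KR}, which C. Kreisbeck \cite{K} applied to a single ferromagnetic film. This is the earlier argument closest to ours. The orthogonality of different scales in Lemma \ref{two} is familiar from profile decompositions, see P. G\'erard \cite{Ge}.

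That a wire and a film uncouple in the limit was shown for scalar problems by A. Gaudiello, B. Gustafsson, C. Lefter and J. Mossino \cite{GGLM}, and for $S^2$-valued maps in \cite{GH1}. Lemma \ref{point} replaces the density theorem of \cite{GH1}. Its proof adapts the projection from a generic point of R. Hardt, D. Kinderlehrer and F.-H. Lin \cite{HKL,HL}.

Later work on junctions of ferromagnetic wires includes the time-dependent problem \cite{CFP} and circuits \cite{BCL}. What we contribute is the reduction of the multi-structure to its separate parts, and the resulting short proof.

\section{Preliminaries}\label{prel}

For $d=2,3$, the Beppo Levi space
$$W^1(\R^d)=\{\phi\in L^2_{\rm loc}(\R^d):D\phi\in L^2(\R^d,\R^d)\}/\R$$
is a Hilbert space with norm $\|D\phi\|$ (see \cite{DL}). So every $g\in L^2(\R^d,\R^d)$ has a unique potential $U_g\in W^1(\R^d)$ such that
$$\int_{\R^d}DU_g\cdot D\phi\,dx=\int_{\R^d}g\cdot D\phi\,dx\qquad\forall\phi\in W^1(\R^d).$$
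For $d=3$ this defines $U_M$ in (\ref{Jn}); the additive constant plays no role. The operator $Pg=DU_g$ is an orthogonal projection. In particular it is linear, $\|Pg\|\le\|g\|$, and $\int Pg\cdot g\,dx=\|Pg\|^2$.

Let $\F$ be the unitary Fourier transform. Since $Pg$ is curl free and $g-Pg$ is divergence free, $\F(Pg)(k)$ is parallel to $k$ and $\F(g-Pg)(k)$ is orthogonal to $k$ for a.e.\ $k$. Thus
\begin{equation}\label{symbol}
\F(Pg)(k)=\Pi(k)\F g(k),\qquad \Pi(k)=\frac{k\otimes k}{|k|^2}.
\end{equation}

For a bounded open set $S\subset\R^2$, let $p=U_{\chi_Se_1}$ and $q=U_{\chi_Se_2}$ in $W^1(\R^2)$, and set
\begin{equation}\label{Q}
Q_S(s,t)=\|sDp+tDq\|^2=\alpha(S)s^2+\beta(S)t^2+\gamma(S)st.
\end{equation}
Here $\alpha(S)=\|Dp\|^2$, $\beta(S)=\|Dq\|^2$ and $\gamma(S)=2\int_{\R^2}Dp\cdot Dq$ are the coefficients of \cite{GH}.

\begin{Lemma}\label{one}
Let $g_n\to g$ strongly in $L^2(\R^3,\R^3)$, and let $\mu\in L^2(\R,\R^3)$. In each of the cases
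\begin{itemize}
\item[(i)] $A_n=\diag(h_n,h_n,1)$, \ $g=\chi_S(x')\mu(x_3)$,\\ $\xi=\big(\mu_1(x_3)Dp(x')+\mu_2(x_3)Dq(x'),\,0\big)$,
\item[(ii)] $A_n=\diag(1,h_n,h_n)$, \ $g=\chi_S(x_2,x_3)\mu(x_1)$,\\ $\xi=\big(0,\,\mu_2(x_1)Dp(x_2,x_3)+\mu_3(x_1)Dq(x_2,x_3)\big)$,
\item[(iii)] $A_n=\diag(1,1,h_n^2)$, \ $g$ arbitrary, \ $\xi=(0,0,g_3)$,
\end{itemize}
one has $\|P(g_n\circ A_n^{-1})-\xi\circ A_n^{-1}\|=o(h_n)$.
\end{Lemma}

\begin{proof}
As $\det A_n=h_n^2$, we must show that $[P(g_n\circ A_n^{-1})]\circ A_n\to\xi$ in $L^2$. By (\ref{symbol}), the Fourier transform of the left-hand side is $\Pi(A_n^{-1}k)\F g_n(k)$. The matrices $\Pi(A_n^{-1}k)$ have operator norm one. Since $\Pi$ is homogeneous of degree zero, they converge for a.e.\ $k$ to
$$\Pi_0(k)=\Pi(k_1,k_2,0),\qquad \Pi(0,k_2,k_3),\qquad \Pi(0,0,1)$$
in the three cases respectively. By dominated convergence, $\Pi(A_n^{-1}k)\F g_n\to\Pi_0\F g$ in $L^2$.

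It remains to check that $\Pi_0\F g=\F\xi$. This is clear in case (iii). In case (i), $\F g(k)=\F\chi_S(k')\F\mu(k_3)$, and therefore
$$\Pi_0\F g=\sum_{i=1,2}\F\mu_i(k_3)\big(\Pi(k')\F(\chi_Se_i)(k'),\,0\big).$$
This equals $\F\xi$ by (\ref{symbol}) with $d=2$. Case (ii) is case (i) with the coordinates permuted.
\end{proof}

\begin{Lemma}\label{two}
Let $A_n^a=\diag(h_n,h_n,1)$, and let $A_n^b$ be $\diag(1,1,h_n^2)$ or $\diag(1,h_n,h_n)$. Suppose that $H_n,\xi^a,\xi^b\in L^2(\R^3,\R^3)$ satisfy
\begin{equation}\label{super}
\big\|H_n-\xi^a\circ(A_n^a)^{-1}-\xi^b\circ(A_n^b)^{-1}\big\|=o(h_n).
\end{equation}
Then $h_n^{-2}\|H_n\|^2\to\|\xi^a\|^2+\|\xi^b\|^2$, and $H_n\circ A_n^j\rightharpoonup\xi^j$ weakly in $L^2(\R^3,\R^3)$ for $j=a,b$. If one of the fields $\xi^a,\xi^b$ vanishes on $\{x_3>0\}$ or on $\{x_3<0\}$, the convergence to the other field is strong on that half-space.
\end{Lemma}

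\begin{proof}
The matrix $B_n=(A_n^b)^{-1}A_n^a$ is $\diag(h_n,h_n,h_n^{-2})$ or $\diag(h_n,1,h_n^{-1})$. It has determinant one, so composition with it is an isometry of $L^2$. By (\ref{super}),
\begin{equation}\label{split}
H_n\circ A_n^a=\xi^a+\xi^b\circ B_n+o(1),\qquad H_n\circ A_n^b=\xi^b+\xi^a\circ B_n^{-1}+o(1)
\end{equation}
in $L^2$. Moreover, for all $f,g\in L^2(\R^3,\R^3)$,
$$\int_{\R^3}f\cdot(g\circ B_n)\,dx=\int_{\R^3}(f\circ B_n^{-1})\cdot g\,dx\longrightarrow0.$$
Indeed, by density we may take $f$ and $g$ bounded and supported in $[-R,R]^3$, and then the first integrand vanishes outside $[-R,R]^2\times[-Rh_n,Rh_n]$.

Hence $\xi^b\circ B_n$ and $\xi^a\circ B_n^{-1}$ tend weakly to zero. This gives the weak limits in (\ref{split}). It also gives the limit of $h_n^{-2}\|H_n\|^2=\|H_n\circ A_n^a\|^2$, on expanding the square. The last assertion follows from (\ref{split}), because $B_n$ maps each of the two half-spaces onto itself.
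\end{proof}

\begin{Lemma}\label{point}
Let $\mu\in H^1(\Theta,S^2)$, $e\in S^2$ and $\Theta_r=\Theta\cap\{|y|<r\}$. For $0<r<1$ there exist $\nu_r\in H^1(\Theta,S^2)$ such that $\nu_r=e$ in $\Theta_{r^2}$ and $\nu_r\to\mu$ strongly in $H^1$ as $r\to0$.
\end{Lemma}

\begin{proof}
Let $\eta(y)$ equal $1$ for $|y|\le r^2$, $0$ for $|y|\ge r$, and $\log(r/|y|)/\log(1/r)$ in between. Then $\|D\eta\|^2=2\pi/\log(1/r)$, so that $G=1+|D\mu|^2+|D\eta|^2$ satisfies $\int_{\Theta_r}G\,dy\to0$ as $r\to0$. For $z$ in the unit ball $B$ of $\R^3$, set
$$w_z=(1-\eta)\mu+\eta e+sz,\qquad s=\eta(1-\eta).$$
Then $w_z=\mu$ outside $\Theta_r$, $w_z=e$ in $\Theta_{r^2}$, and $|Dw_z|\le|D\mu|+3|D\eta|$.

With $C$ denoting absolute constants, we claim that $\int_B|w_z(y)|^{-2}dz\le C$ for a.e.\ $y\in\Theta$. Where $s\le1/10$,
$$|w_z|\ge|1-2\eta|-s\ge(1-2\eta)^2-s=1-5s\ge1/2.$$
Where $s>1/10$, we have $|w_z|\ge|z-z_0|/10$ for a point $z_0=z_0(y)$, and $\int_B|z-z_0|^{-2}dz\le4\pi+|B|$. This proves the claim.

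By Tonelli's theorem we can thus choose $z\in B$ with
$$\int_{\Theta_r}\frac{G}{|w_z|^2}\,dy\le C\int_{\Theta_r}G\,dy.$$
In particular $w_z\ne0$ a.e.\ and $|Dw_z|/|w_z|\in L^2(\Theta)$. The gradients of the maps $w_z/\sqrt{|w_z|^2+\varepsilon}$ are bounded by this function. Letting $\varepsilon\to0$, we find that $\nu_r=w_z/|w_z|$ belongs to $H^1(\Theta,S^2)$, with $|D\nu_r|\le|Dw_z|/|w_z|$. Finally, $\nu_r=e$ in $\Theta_{r^2}$ and $\nu_r=\mu$ outside $\Theta_r$, whence $\|\nu_r-\mu\|^2_{H^1(\Theta)}\le C\int_{\Theta_r}G\,dy\to0$.
\end{proof}

\section{Wire - thin film}\label{wf}

\subsection{The setting of the problem}

Here $\Omega_n$ is the first of the two bodies described in the Introduction. The wire and the film meet along $(h_n\Theta\cap\Theta)\times\{0\}$. We make no assumption on the position of the origin. This covers both the case $\Theta\subset\,]0,1[^2$, which is the one written in \cite{GH}, and the case $0\in\Theta$, where the whole base of the wire lies on the film for large $n$.

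\subsection{The rescaled problem}

Set
\begin{align*}
\Omega^a&=\Theta\times]0,1[, & \R^3_a&=\{x_3>0\}, & A_n^a&=\diag(h_n,h_n,1),\\
\Omega^b&=\Theta\times]-1,0[, & \R^3_b&=\{x_3<0\}, & A_n^b&=\diag(1,1,h_n^2),
\end{align*}
and write $\|\cdot\|_j$ for the norm of $L^2(\Omega^j)$. As in \cite{GH}, the rescaled magnetization, applied field and potential are
\begin{equation}\label{resc}
m^j=M\circ A_n^j,\quad f_n^j=F_n\circ A_n^j\quad\hbox{in }\Omega^j,\qquad u^j=U_M\circ A_n^j\quad\hbox{in }\R^3_j.
\end{equation}
Let $D_n^jv=(Dv)(A_n^j)^{-1}$, that is,
$$D_n^a=\big(h_n^{-1}D_{x_1},h_n^{-1}D_{x_2},D_{x_3}\big),\qquad D_n^b=\big(D_{x_1},D_{x_2},h_n^{-2}D_{x_3}\big).$$
Thus $D_n^ju^j=(PM)\circ A_n^j$ in $\R^3_j$. The class $H^1(\Omega_n,S^2)$ becomes the set $\M_n$ of pairs $m=(m^a,m^b)\in H^1(\Omega^a,S^2)\times H^1(\Omega^b,S^2)$ such that
$$m^a(x',0)=m^b(h_nx',0)\quad\hbox{for a.e.\ }x'\in\Theta\hbox{ with }h_nx'\in\Theta.$$
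The functional in (\ref{Jn}), divided by $h_n^2$, becomes
$$E_n(m)=\lambda\sum_{j=a,b}\|D_n^jm^j\|_j^2+K_n(m),$$
where
\begin{equation}\label{Kn}
K_n(m)=\sum_{j=a,b}\int_{\Omega^j}\big(\varphi(m^j)-2f_n^j\cdot m^j\big)dx+\frac{\|PM\|^2}{2h_n^2}.
\end{equation}
The hypothesis on the applied fields is
\begin{equation}\label{f1}
f_n^j\rightharpoonup f^j\quad\hbox{weakly in }L^2(\Omega^j,\R^3),\qquad j=a,b.
\end{equation}

\subsection{The main result}

Let $\M=H^1(]0,1[,S^2)\times H^1(\Theta,S^2)$. For $\mu=(\mu^a,\mu^b)\in\M$, we regard $\mu^a(x_3)$ and $\mu^b(x')$ also as functions on $\Omega^a$ and $\Omega^b$. With $F^a=|\Theta|^{-1}\int_\Theta f^adx'$ and $F^b=\int_{-1}^0f^bdx_3$, define
\begin{align*}
E(\mu)={}&\int_0^1\Big(|\Theta|\big(\lambda|(\mu^a)'|^2+\varphi(\mu^a)-2F^a\cdot\mu^a\big)+\frac12Q_\Theta(\mu_1^a,\mu_2^a)\Big)dx_3\\
&+\int_\Theta\Big(\lambda|D\mu^b|^2+\varphi(\mu^b)-2F^b\cdot\mu^b+\frac12|\mu_3^b|^2\Big)dx'.
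\end{align*}
With $p,q$ associated with $S=\Theta$, the limit fields are
\begin{equation}\label{xia}
\xi_\mu^a=\big(\mu_1^a(x_3)Dp(x')+\mu_2^a(x_3)Dq(x'),\,0\big)\ \hbox{ if }0<x_3<1,\qquad \xi^a_\mu=0\ \hbox{ otherwise},
\end{equation}
and $\xi_\mu^b=(0,0,\chi_{\Omega^b}\mu_3^b)$.

\begin{Theorem}[Gaudiello and Hadiji]\label{T1}
Assume (\ref{f1}). Let $m_n$ minimize $E_n$ in $\M_n$, and let $u_n$ be its rescaled potential. There are a subsequence $\{n_i\}$ and a minimizer $\hm$ of $E$ in $\M$ such that, for $j=a,b$,
\begin{equation}\label{c1}
m_{n_i}^j\to\hm^j\ \hbox{ strongly in }H^1(\Omega^j),\qquad D_{n_i}^ju_{n_i}^j\to\xi^j_{\hm}\ \hbox{ strongly in }L^2(\R^3_j).
\end{equation}
Along the whole sequence,
\begin{equation}\label{c2}
\begin{gathered}
E_n(m_n)\to\min_{\M}E,\\
h_n^{-1}D_{x_1}m_n^a,\quad h_n^{-1}D_{x_2}m_n^a,\quad h_n^{-2}D_{x_3}m_n^b\ \to0,\\
D_{x_3}u_n^a,\quad D_{x_1}u_n^b,\quad D_{x_2}u_n^b\ \to0,
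\end{gathered}
\end{equation}
the last six limits being strong in $L^2$ of the respective domains.
\end{Theorem}

\subsection{A convergence result for the magnetostatic energy}

\begin{Proposition}\label{P1}
Assume (\ref{f1}). Let $m_n\in\M_n$ and $\mu\in\M$ satisfy $m_n^j\to\mu^j$ strongly in $L^2(\Omega^j)$ for $j=a,b$. Then the rescaled potentials satisfy $D_n^ju_n^j\to\xi_\mu^j$ strongly in $L^2(\R^3_j)$, and
\begin{equation}\label{Klim}
K_n(m_n)\to E(\mu)-\lambda\sum_{j=a,b}\|D\mu^j\|_j^2.
\end{equation}
\end{Proposition}

\begin{proof}
The unscaled magnetization is $M_n=m_n^a\circ(A_n^a)^{-1}+m_n^b\circ(A_n^b)^{-1}$. By the linearity of $P$ and Lemma \ref{one} (i) and (iii), $H_n=PM_n$ satisfies (\ref{super}) with $\xi^j=\xi_\mu^j$. As $\xi_\mu^a=0$ in $\R^3_b$ and $\xi_\mu^b=0$ in $\R^3_a$, Lemma \ref{two} gives the strong convergence of the fields, together with
$$\frac{\|PM_n\|^2}{h_n^2}\to\|\xi_\mu^a\|^2+\|\xi_\mu^b\|^2=\int_0^1Q_\Theta(\mu_1^a,\mu_2^a)\,dx_3+\int_\Theta|\mu_3^b|^2dx'.$$
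The other terms in (\ref{Kn}) converge by (\ref{f1}) and because $\varphi$ is bounded and continuous.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
\emph{Step 1: upper bound.} Suppose that $\mu\in\M$ and that $\mu^b=\mu^a(0)$ in $\Theta_r$ for some $r>0$. Then $\mu$ itself belongs to $\M_n$ for large $n$, and $D_n^j\mu^j=D\mu^j$. By (\ref{Klim}), $E_n(m_n)\le E_n(\mu)\to E(\mu)$. Such pairs are dense in $\M$ by Lemma \ref{point}, and $E$ is continuous for the strong $H^1$ topology. Hence
\begin{equation}\label{up}
\limsup_nE_n(m_n)\le\inf_{\M}E.
\end{equation}

\emph{Step 2: compactness.} Since $|m_n^j|=1$ and the $f_n^j$ are bounded in $L^2$, the sequence $K_n(m_n)$ is bounded below. By (\ref{up}), the norms $\|D_n^jm_n^j\|_j$ are bounded. So along a subsequence, not relabeled, $m_n^j\to\hm^j$ weakly in $H^1(\Omega^j)$ and strongly in $L^2(\Omega^j)$. The limits are $S^2$-valued, and $D_{x_1}\hm^a$, $D_{x_2}\hm^a$, $D_{x_3}\hm^b$ vanish. As $\Theta$ is connected, $\hm\in\M$.

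\emph{Step 3: expansion of the energy.} The nonzero columns of $D\hm^j$ are among those which $D_n^j$ does not rescale. Therefore
$$\int_{\Omega^j}D_n^jm_n^j\cdot D\hm^j\,dx=\int_{\Omega^j}Dm_n^j\cdot D\hm^j\,dx\to\|D\hm^j\|_j^2.$$
Expanding the squares and using (\ref{Klim}), we obtain
\begin{equation}\label{exp}
E_n(m_n)=E(\hm)+\lambda\sum_{j=a,b}\|D_n^jm_n^j-D\hm^j\|_j^2+o(1).
\end{equation}
Comparison with (\ref{up}) shows that $\hm$ minimizes $E$, that the sum in (\ref{exp}) tends to zero, and that $E_n(m_n)\to\min_\M E$. Together with Proposition \ref{P1}, this gives (\ref{c1}) and (\ref{c2}) along the subsequence.

The argument can be started from any subsequence, and the limits in (\ref{c2}) do not depend on $\hm$. So (\ref{c2}) holds for the whole sequence.
\end{proof}

\section{Wire - wire}\label{ww}

Now $\Omega_n$ is the second body. It consists of two wires with cross section $h_nS$, where $S=\,]-1,0[^2$, and of the cube in which they meet.

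\subsection{The rescaled problem}

Set
\begin{align*}
\Omega^a&=S\times]0,1[, & \R^3_a&=\{x_3>0\}, & A_n^a&=\diag(h_n,h_n,1),\\
\Omega^b&=\,]0,1[\times S, & \R^3_b&=\{x_3<0,\ x_1>0\}, & A_n^b&=\diag(1,h_n,h_n),\\
\Omega^c&=\,]-1,0[^3, & \R^3_c&=\{x_3<0,\ x_1<0\}, & A_n^c&=\diag(h_n,h_n,h_n).
\end{align*}
Our indices $b$ and $c$ are the indices $b,l$ and $b,r$ of \cite{GH}. We keep (\ref{resc}), the norms $\|\cdot\|_j$ and the notation $D_n^jv=(Dv)(A_n^j)^{-1}$, now for $j=a,b,c$. The set $\M_n$ consists of the triples $m=(m^a,m^b,m^c)$ with $m^j\in H^1(\Omega^j,S^2)$ and
\begin{equation}\label{junc}
m^a=m^c\ \hbox{ on }S\times\{0\},\qquad m^b=m^c\ \hbox{ on }\{0\}\times S.
\end{equation}
The functional in (\ref{Jn}), divided by $h_n^2$, is
$$E_n(m)=\lambda\sum_{j=a,b}\|D_n^jm^j\|_j^2+\frac{\lambda}{h_n}\|Dm^c\|_c^2+K_n(m),$$
where $K_n(m)$ is now the right-hand side of (\ref{Kn}) plus $h_n\int_{\Omega^c}\big(\varphi(m^c)-2f_n^c\cdot m^c\big)dx$. We assume that
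\begin{equation}\label{f2}
f_n^j\rightharpoonup f^j\quad\hbox{weakly in }L^2(\Omega^j,\R^3),\qquad j=a,b,c.
\end{equation}

\subsection{The main result}

Let $\M$ be the set of pairs $\mu=(\mu^a,\mu^b)$ of maps in $H^1(]0,1[,S^2)$ with $\mu^a(0)=\mu^b(0)$. We regard $\mu^a(x_3)$ and $\mu^b(x_1)$ also as functions on $\Omega^a$ and $\Omega^b$. With $F^a=\int_Sf^adx_1dx_2$ and $F^b=\int_Sf^bdx_2dx_3$, define
\begin{align*}
E(\mu)={}&\int_0^1\Big(\lambda|(\mu^a)'|^2+\varphi(\mu^a)-2F^a\cdot\mu^a+\frac12Q_S(\mu_1^a,\mu_2^a)\Big)dx_3\\
&+\int_0^1\Big(\lambda|(\mu^b)'|^2+\varphi(\mu^b)-2F^b\cdot\mu^b+\frac12Q_S(\mu_2^b,\mu_3^b)\Big)dx_1.
\end{align*}
With $p,q$ associated with the square $S$, let $\xi_\mu^a$ be given by (\ref{xia}).\footnote{In the corresponding formula of the arXiv version of \cite[Theorem 4.1]{GH}, the coefficient $\mu_3^a$ of $Dq$ is a misprint for $\mu_2^a$.} Let
$$\xi_\mu^b=\big(0,\,\mu_2^b(x_1)Dp(x_2,x_3)+\mu_3^b(x_1)Dq(x_2,x_3)\big)\ \hbox{ if }0<x_1<1,$$
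and $\xi_\mu^b=0$ otherwise.

\begin{Theorem}[Gaudiello and Hadiji]\label{T2}
Assume (\ref{f2}). Let $m_n$ minimize $E_n$ in $\M_n$, and let $u_n$ be its rescaled potential. There are a subsequence $\{n_i\}$ and a minimizer $\hm$ of $E$ in $\M$ such that
\begin{equation}\label{c3}
\begin{gathered}
m_{n_i}^a\to\hm^a,\quad m_{n_i}^b\to\hm^b,\quad m_{n_i}^c\to\hm^a(0)=\hm^b(0)\quad\hbox{strongly in }H^1,\\
D_{n_i}^au_{n_i}^a\rightharpoonup\xi_{\hm}^a\ \hbox{ weakly in }L^2(\R^3_a),\qquad D_{n_i}^bu_{n_i}^b\to\xi_{\hm}^b\ \hbox{ strongly in }L^2(\R^3_b).
\end{gathered}
\end{equation}
Along the whole sequence,
\begin{equation}\label{c4}
\begin{gathered}
E_n(m_n)\to\min_{\M}E,\\
h_n^{-1}D_{x_1}m_n^a,\quad h_n^{-1}D_{x_2}m_n^a,\quad h_n^{-1}D_{x_2}m_n^b,\quad h_n^{-1}D_{x_3}m_n^b,\quad h_n^{-1/2}Dm_n^c\ \to0,\\
D_{x_3}u_n^a\rightharpoonup0,\qquad D_{x_1}u_n^b\to0,\qquad Du_n^c\to0,
\end{gathered}
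\end{equation}
where the limits of functions are in $L^2$ of the respective domains, and all but that of $D_{x_3}u_n^a$ are strong.
\end{Theorem}

This is slightly more than is stated in \cite{GH}, where the convergence of the field in $\R^3_b$ is only weak.

\subsection{A convergence result for the magnetostatic energy}

\begin{Proposition}\label{P2}
Assume (\ref{f2}). Let $m_n\in\M_n$ and $\mu\in\M$ satisfy $m_n^j\to\mu^j$ strongly in $L^2(\Omega^j)$ for $j=a,b$. Then (\ref{Klim}) holds, with the present $K_n$ and $E$. Moreover $D_n^au_n^a\rightharpoonup\xi_\mu^a$ weakly in $L^2(\R^3_a)$, $D_n^bu_n^b\to\xi_\mu^b$ strongly in $L^2(\R^3_b)$, and $Du_n^c\to0$ strongly in $L^2(\R^3_c)$.
\end{Proposition}

\begin{proof}
We have $M_n=\sum_{j=a,b,c}m_n^j\circ(A_n^j)^{-1}$. The term $j=c$ has norm $h_n^{3/2}$, so its image under $P$ has norm $o(h_n)$. By Lemma \ref{one} (i) and (ii), $H_n=PM_n$ therefore satisfies (\ref{super}) with $\xi^j=\xi_\mu^j$. Since $\xi_\mu^a=0$ on $\{x_3<0\}$, Lemma \ref{two} gives the limits of $D_n^au_n^a$ and $D_n^bu_n^b$, together with
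$$\frac{\|PM_n\|^2}{h_n^2}\to\int_0^1Q_S(\mu_1^a,\mu_2^a)\,dx_3+\int_0^1Q_S(\mu_2^b,\mu_3^b)\,dx_1.$$
The local terms of $K_n$ on the wires converge as in Proposition \ref{P1}, and the one on the cube is $O(h_n)$. This proves (\ref{Klim}). Finally,
$$\int_{\R^3_c}|Du_n^c|^2dx\le\frac{\|PM_n\|^2}{h_n}\le\frac{|\Omega_n|}{h_n}\le3h_n.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
For every $\mu\in\M$, the triple $v=(\mu^a,\mu^b,\mu^a(0))$ lies in $\M_n$ for all $n$, and $E_n(v)\to E(\mu)$ by Proposition \ref{P2}. Thus (\ref{up}) holds.

As $K_n(m_n)$ is bounded below, $\|D_n^am_n^a\|_a$, $\|D_n^bm_n^b\|_b$ and $h_n^{-1/2}\|Dm_n^c\|_c$ are bounded. Along a subsequence, $m_n^a$ and $m_n^b$ then converge, weakly in $H^1$ and strongly in $L^2$, to $S^2$-valued maps $\hm^a(x_3)$ and $\hm^b(x_1)$, while $m_n^c$ converges strongly in $H^1$ to a constant $e$. Traces are weakly continuous, so (\ref{junc}) yields $\hm^a(0)=e=\hm^b(0)$. Hence $\hm\in\M$.

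The computation leading to (\ref{exp}), with Proposition \ref{P2} in place of Proposition \ref{P1}, now gives
$$E_n(m_n)=E(\hm)+\lambda\sum_{j=a,b}\|D_n^jm_n^j-D\hm^j\|_j^2+\frac{\lambda}{h_n}\|Dm_n^c\|_c^2+o(1).$$
By (\ref{up}), $\hm$ minimizes $E$, the three squared terms tend to zero, and $E_n(m_n)\to\min_\M E$. With Proposition \ref{P2}, this proves (\ref{c3}) and (\ref{c4}) along the subsequence. Since every subsequence has a further subsequence of this kind, (\ref{c4}) holds for the whole sequence.
\end{proof}

\end{document}
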